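\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Gradient regularity from one barrier]{Gradient regularity for $p$-Laplacian type equations in non-divergence form from one barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Attouchi and Ruosteenoja that viscosity solutions of
$$-|Du|^\gamma\left(\Delta u+(p-2)\Delta_\infty^N u\right)=f$$
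are locally $C^{1,\alpha}$ for all $\gamma>-1$, $p>1$ and bounded continuous $f$. The proof rests on a single Hopf type barrier in doubled variables, and the only result it quotes is the theorem on sums. It uses no compactness argument, no Harnack inequality and no regularity theory for $p$-harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq}
-|Du|^\gamma\Delta_p^Nu=f\qquad\text{in }\Om\subset\R^n,
\end{equation}
where $\gamma>-1$, $p>1$, and
$$\Delta_p^Nu=\Delta u+(p-2)\Delta_\infty^Nu,\qquad \Delta_\infty^Nu=|Du|^{-2}\langle D^2u\,Du,Du\rangle .$$
The choice $\gamma=p-2$ gives the $p$-Poisson equation, and $\gamma=0$ gives its normalized version.

For the $p$-Laplacian, H\"older continuity of the gradient goes back to Ural'tseva \cite{Ur}, with further proofs and extensions in \cite{DB,Ev,Le,To,Wa}. Birindelli and Demengel \cite{BD} treated \eqref{eq} for $\gamma\le0$ and $p\ge2$, and Attouchi, Parviainen and Ruosteenoja \cite{APR} for $\gamma=0$ and $p>1$. The full range is the main theorem of Attouchi and Ruosteenoja \cite[Theorem 1.1]{AR}. We prove it in the following scale invariant form.

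\begin{theorem}\label{main}
Let $\gamma>-1$ and $p>1$. There are $\alpha\in(0,1)$ and $C>0$, depending only on $p,n,\gamma$, with the following property. If $f\in L^\infty(\Om)\cap C(\Om)$ and $u$ is a viscosity solution of \eqref{eq}, then $u\in C^{1,\alpha}_{\rm loc}(\Om)$, and
$$
\norm{Du}_{L^\infty(\Om')}+R^\alpha[Du]_{C^{0,\alpha}(\Om')}
\le C\left(R^{-1}\norm{u}_{L^\infty(\Om)}+\big(R\norm{f}_{L^\infty(\Om)}\big)^{\frac1{1+\gamma}}\right)
$$
whenever $\Om'\subset\subset\Om$ and $0<2R<\dist(\Om',\partial\Om)$.
\end{theorem}

The proof in \cite{AR} follows the scheme of Imbert and Silvestre \cite{IS1} and improves the flatness of $u-q\cdot x$ by compactness. For $\gamma\le 0$, equicontinuity comes from the Krylov--Safonov theory. For $\gamma>0$ it comes from the Ishii--Lions method \cite{IL} when $q$ is large, and from the estimates of \cite{IS2} when $q$ is small. The limit equation is handled by \cite[Lemma 3.2]{APR}, which depends on the equivalence of viscosity and weak solutions \cite{JLM} and on the $C^{1,\alpha}$ theory of $p$-harmonic functions. Recent papers on more general degeneracy laws, such as \cite{AS,Hu}, also proceed by compactness, with separate estimates for large and small slopes.

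The proof below quotes only the theorem on sums. In particular, the case $f=0$ is proved along with the rest. Apart from its scaling, the equation enters in one place, Lemma \ref{barrier}. Roughly, this lemma says that if $w=u-q\cdot x$ is $L$-Lipschitz and its difference quotients at one fixed distance stay below $L$, then so do those at all smaller distances. It is a Hopf lemma for the nonnegative function
$$L|x-y|-\big(w(x)-w(y)\big),$$
with the diagonal $\{x=y\}$ in the role of the boundary. To see why it holds, let $t=|x-y|$ and let $z$ be the midpoint of $x$ and $y$. Localizing in $z$ makes the test gradients at $x$ and $y$ differ by $O(|z|)$. Since the coefficients depend on the gradient, this costs an error of order $|z|^2/t$. A Hopf barrier lives in a paraboloid $t\ge K|z|^2$, and there the error is bounded.

We use the lemma three times. The first use gives the Lipschitz estimate. Next, suppose that $w$ is $1$-Lipschitz. If no chord of unit length centered near the origin has slope close to $1$, the lemma lowers the Lipschitz constant. If there is such a chord, with direction $e$, then $w-e\cdot x$ has small oscillation near the origin by the triangle inequality, and the lemma shows that it is $\frac12$-Lipschitz there. Iterating this alternative proves the theorem, for both signs of $\gamma$ at once.

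Several ingredients are borrowed. The doubling of variables is that of Ishii and Lions \cite{IL}, and the exponential barrier is modeled on Hopf's \cite{Ho}. Writing the coefficient matrix as $\lambda I+\sigma^2$ and reflecting in the first part comes from the coupling method \cite{LR,PW,PP}. The alternative that either the gradient bound drops or the solution is nearly affine is classical, see \cite{DB,Wa,JS}, where it is obtained by differentiating the equation and using estimates in measure. Giovagnoli, Jesus and Silvestre \cite{GJS} apply the Ishii--Lions method to $u-e\cdot x$ in the nearly affine case for the fractional $p$-Laplacian, after a De Giorgi type first stage. Trapping a Lipschitz function between two cones is familiar from Crandall and Evans \cite{CE}, and Zhang \cite{Zh} has a related rigidity statement for entire fractional $p$-harmonic functions which attain their Lipschitz constant on a chord. What appears to be new is the Hopf lemma on the diagonal, and the fact that it can replace all the estimates in measure.

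Section \ref{prel} fixes the notion of solution and recalls the theorem on sums. Section \ref{reg} states the barrier lemma and derives Theorem \ref{main} from it. The lemma is proved in Appendix \ref{app}.

\section{Preliminaries and the notion of solution}\label{prel}

We write $B_r(x)$ for the open ball and $B_r=B_r(0)$. For $\xi\ne0$ let
$$A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},$$
so that $\Delta_p^Nu=\tr(A(Du)D^2u)$. The right hand side $f$ is always bounded and continuous.

\begin{definition}\label{def}
We call $u\in C(\Om)$ a solution of \eqref{eq} if
$$-|D\phi(x_0)|^\gamma\tr\big(A(D\phi(x_0))D^2\phi(x_0)\big)\le f(x_0)$$
whenever $\phi\in C^2$, $D\phi(x_0)\neq0$ and $u-\phi$ has a local maximum at $x_0\in\Om$, and the opposite inequality holds in the case of a local minimum.
\end{definition}

The definitions of viscosity solution in \cite[Section 2]{AR} add requirements at critical points of the test function. We never need these, and we prove Theorem \ref{main} for all solutions in the sense of Definition \ref{def}.

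If $u$ is a solution and $R,\ell>0$, then
\begin{equation}\label{scal}
v(x)=\frac{u(x_0+Rx)}{R\ell}\quad\text{solves \eqref{eq} with right hand side}\quad \frac{R}{\ell^{1+\gamma}}f(x_0+Rx).
\end{equation}

We use the theorem on sums in the following form. Here $\overline{\mathcal J}^{2,\pm}$ denote the closures of the second order semijets.

\begin{lemma}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u\in C(\Om)$, and suppose that $u(x)-u(y)-\varphi(x,y)$ has a local maximum at a point $(x_1,y_1)\in\Om\times\Om$ near which $\varphi$ is $C^2$. For every $\tau>0$ there are symmetric matrices $X,Y$ such that
$$(D_x\varphi,X)\in\overline{\mathcal J}^{2,+}u(x_1),\qquad(-D_y\varphi,Y)\in\overline{\mathcal J}^{2,-}u(y_1),$$
and, for all $a,b\in\R^n$,
$$\langle Xa,a\rangle-\langle Yb,b\rangle\le\big\langle D^2\varphi\,(a,b),(a,b)\big\rangle+\tau(|a|^2+|b|^2).$$
The derivatives of $\varphi$ are taken at $(x_1,y_1)$.
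\end{lemma}

By continuity, the inequalities of Definition \ref{def} extend to the elements $(\xi,X)$ of the closed semijets with $\xi\ne0$.

\section{H\"older continuity of the gradient}\label{reg}

Our goal is to find slopes $q_k$ such that the Lipschitz constant of $u-q_k\cdot x$ in $B_{\rho^k}$ decays geometrically. Lemma \ref{lip} starts the induction, Lemma \ref{step} is the inductive step, and Lemma \ref{iter} carries out the iteration.

\subsection{A Hopf lemma for deviations from planes}

Given $u$ and $q\in\R^n$, put $w(x)=u(x)-q\cdot x$ and
$$\omega_q(r,t)=\max\Big\{w(x)-w(y):\ \Big|\frac{x+y}2\Big|\le r,\ |x-y|=t\Big\}.$$

\begin{lemma}\label{barrier}
There is $N=N(p,n)\ge1$ with the following property. Let $0<r\le\frac15$, $0<T\le1$, $0<\eta\le L\le2$ and $\kappa\ge0$, and set
$$\delta=\eta\exp(-NT^2/r^2).$$
Let $u$ be a solution of \eqref{eq} in $B_1$, let $q\in\R^n$, and assume that
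\begin{enumerate}[\rm (i)]
\item $\omega_q(2r,t)\le Lt+\kappa$ for $0\le t\le T$, and $\omega_q(2r,T)\le(L-\eta)T$;
\item $\eta T\le r/4$ and $\dist\big(|q|,[L-\eta,L-\delta]\big)\ge\frac12$;
\item $(1+|q|)\norm{f}_{L^\infty(B_1)}\le4^{-\gamma}\delta T$.
\end{enumerate}
Then
$$\omega_q(r,t)\le(L-\delta)t+\kappa\qquad\text{for }0\le t\le T.$$
\end{lemma}

The proof is in Appendix \ref{app}. Condition (ii) keeps the gradients of the test functions away from zero. The constant $\kappa$ allows us to use the lemma before we know that $u$ is Lipschitz. Note that the gain $\delta$ is always positive, and that it is almost all of $\eta$ when $T/r$ is small.

\subsection{The Lipschitz estimate}

We combine Lemma \ref{barrier} with the usual device of maximizing a quantity weighted by the distance to the boundary.

\begin{lemma}\label{lip}
There is $\eps_1=\eps_1(p,n,\gamma)>0$ such that every solution $u\in C(\overline B_2)$ of \eqref{eq} in $B_2$ with $\osc_{B_2}u\le\eps_1$ and $\norm f_{L^\infty(B_2)}\le\eps_1$ is $1$-Lipschitz in $B_1$.
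\end{lemma}

\begin{proof}
We will use Lemma \ref{barrier} with $q=0$, $L=1$, $\eta=\frac14$ and $r=T=\frac15$. Then (ii) holds and $\delta=\frac14\exp(-N)$. For $\kappa>0$ let
$$M=\sup_{x\ne y\in\overline B_2}\Big(2-\Big|\frac{x+y}2\Big|\Big)\frac{u(x)-u(y)-\kappa}{|x-y|}.$$
It suffices to show that $M\le1$ and let $\kappa\to0$.

Suppose that $M>1$. The numerator is negative near the diagonal, so $M$ is finite and is attained at some $(x_0,y_0)$. Put
$$z_0=\frac{x_0+y_0}2,\qquad d=2-|z_0|,\qquad R=\frac{\delta d}2,\qquad\ell=\frac M{d-R}.$$
For $x,y\in B_R(z_0)$ the weight is at least $d-R$, so $u(x)-u(y)\le\ell|x-y|+\kappa$. Hence $v(x)=u(z_0+Rx)/(R\ell)$ satisfies
$$v(x)-v(y)\le|x-y|+\frac{\kappa}{R\ell}\qquad\text{in }B_1.$$
We have $R\le1$, $\ell\ge\frac12$ and $R\ell\ge\delta/2$. Thus $\osc_{B_1}v\le2\eps_1/\delta$, and by \eqref{scal} the right hand side of the equation for $v$ is bounded by $2^{1+\gamma}\eps_1$. Moreover, $M>1$ gives $|x_0-y_0|\le d\eps_1$, that is, $|x_0-y_0|/R\le2\eps_1/\delta$.

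Therefore, if $\eps_1=\eps_1(p,n,\gamma)$ is small, $v$ satisfies (i) and (iii) with $\kappa/(R\ell)$ in place of $\kappa$, and $|x_0-y_0|/R\le T$. The conclusion of Lemma \ref{barrier} at the points $(x_0-z_0)/R$ and $(y_0-z_0)/R$ reads
$$u(x_0)-u(y_0)-\kappa\le(1-\delta)\ell|x_0-y_0|.$$
So $M\le(1-\delta)d\ell=\frac{1-\delta}{1-\delta/2}M<M$, a contradiction.
\end{proof}

\subsection{Improvement of the Lipschitz constant}

\begin{lemma}\label{step}
There are $\theta\in[\frac12,1)$ and $\rho_0\in(0,1)$ depending on $p,n$, and $\eps_2=\eps_2(p,n,\gamma)>0$, with the following property. Let $u$ be a solution of \eqref{eq} in $B_1$ such that $u-q\cdot x$ is $1$-Lipschitz in $B_1$, where $q=0$ or $|q|\ge2$. Assume that $(1+|q|)\norm f_{L^\infty(B_1)}\le\eps_2$. Then there are $L'\in\{\frac12,\theta\}$ and $q'\in\R^n$, with $q'=0$ or $|q'|\ge2L'$, such that $u-q'\cdot x$ is $L'$-Lipschitz in $B_{\rho_0}$.
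\end{lemma}

\begin{proof}
Set
$$r=\frac1{2000N},\qquad\theta=1-r^2\exp(-N/r^2),\qquad\rho_0=r^2,$$
and $w=u-q\cdot x$. In each of the two cases below we apply Lemma \ref{barrier} with this $r$, with $\kappa=0$, with a slope of length at most $|q|+1$, and with $L,\eta,T$ depending only on $p,n$. So (iii) holds in both cases if $\eps_2=\eps_2(p,n,\gamma)$ is small.

\smallskip
\noindent\textbf{Case 1:} $\omega_q(2r,1)\le1-r^2$.
Take $L=T=1$ and $\eta=r^2$. Then (i) holds. So does (ii), because $r\le\frac14$ and $[L-\eta,L-\delta]\subset[\frac12,1]$. By Lemma \ref{barrier}, $w$ is $\theta$-Lipschitz in $B_r$. We take $q'=q$ and $L'=\theta$.

\smallskip
\noindent\textbf{Case 2:} $\omega_q(2r,1)>1-r^2$.
There are $z\in\overline B_{2r}$ and a unit vector $e$ such that
$$w(z+\tfrac e2)-w(z-\tfrac e2)>1-r^2.$$
Let $x\in B_{3r}$ and $h=x-z$, so that $|h|\le5r$. Since $w$ is $1$-Lipschitz,
$$1-r^2-|h-\tfrac e2|\le w(x)-w(z-\tfrac e2)\le|h+\tfrac e2|.$$
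The inequality $a\le a^2+\frac14$ gives $|h\pm\frac e2|\le\frac12\pm e\cdot h+|h|^2$, and hence
$$-26r^2\le w(x)-e\cdot h-w(z-\tfrac e2)-\tfrac12\le25r^2.$$
Put $q'=q+e$. Then $|q'|\ge1$, the function $u-q'\cdot x$ is $2$-Lipschitz, and
$$\osc_{B_{3r}}(u-q'\cdot x)\le51r^2.$$
Take $L=2$, $\eta=\frac74$ and $T=204r^2$. Since $T\le r$ and $(L-\eta)T=51r^2$, condition (i) holds for $q'$. The choice of $r$ gives $\eta T=357r^2\le r/4$ and $NT^2/r^2\le\frac1{50}$, whence $\delta\ge\frac32$. Thus $[L-\eta,L-\delta]\subset[\frac14,\frac12]$, and (ii) holds for $q'$. By Lemma \ref{barrier}, $\omega_{q'}(r,t)\le t/2$ for $t\le T$. So $u-q'\cdot x$ is $\frac12$-Lipschitz in $B_{\rho_0}$, and we take $L'=\frac12$.
\end{proof}

We now fix
$$\rho=\min(\rho_0,2^{-2-\gamma}),\qquad\alpha=\frac{\log\theta}{\log\rho}\in(0,1),\qquad\eps_0=\min(\eps_1,\eps_2/3).$$

\begin{lemma}\label{iter}
Let $u\in C(\overline B_2)$ be a solution of \eqref{eq} in $B_2$ with $\osc_{B_2}u\le\eps_0$ and $\norm f_{L^\infty(B_2)}\le\eps_0$. Then there are vectors $q_k$, $k\ge0$, with $q_0=0$, such that $u-q_k\cdot x$ is $\theta^k$-Lipschitz in $B_{\rho^k}$. In particular, $u$ is differentiable at the origin.
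\end{lemma}

\begin{proof}
We construct $q_k$ and $L_k\in[2^{-k},\theta^k]$ such that $u-q_k\cdot x$ is $L_k$-Lipschitz in $B_{\rho^k}$, and $q_k=0$ or $|q_k|\ge2L_k$. By Lemma \ref{lip} we can start from $q_0=0$ and $L_0=1$.

Given $q_k$ and $L_k$, let
$$v(x)=\frac{u(\rho^kx)}{\rho^kL_k},\qquad q=\frac{q_k}{L_k}.$$
Then $v-q\cdot x$ is $1$-Lipschitz in $B_1$, and $q=0$ or $|q|\ge2$. As $u$ is $1$-Lipschitz, $|q_k|\le1+L_k$, and so $1+|q|\le3/L_k$. By \eqref{scal}, the right hand side $f_k$ of the equation for $v$ satisfies
$$(1+|q|)\norm{f_k}_{L^\infty(B_1)}\le3\rho^kL_k^{-2-\gamma}\eps_0\le3(2^{2+\gamma}\rho)^k\eps_0\le\eps_2.$$
Lemma \ref{step} provides $q'$ and $L'$, and $q_{k+1}=L_kq'$, $L_{k+1}=L_kL'$ have the required properties.

Comparing two consecutive Lipschitz bounds gives $|q_{k+1}-q_k|\le2\theta^k$, so $q_k$ converges to some $q_\infty$. In $B_{\rho^k}$ we have
$$|u(x)-u(0)-q_\infty\cdot x|\le\big(\theta^k+|q_k-q_\infty|\big)|x|,$$
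which proves the differentiability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline B_{2R}(x_0)\subset\Om$, and let $\ell>0$ satisfy
$$\ell\ge\frac{2\norm u_{L^\infty(B_{2R}(x_0))}}{\eps_0R}+\Big(\frac{R\norm f_{L^\infty(\Om)}}{\eps_0}\Big)^{\frac1{1+\gamma}}.$$
Lemma \ref{iter} applies to the function $v$ in \eqref{scal}. Hence $u$ is differentiable at $x_0$, and $|Du(x_0)|\le\ell$. Since $x_0$ is arbitrary, $u$ is differentiable throughout $\Om$. The same lemma then gives $|Dv-q_k|\le\theta^k$ in $B_{\rho^k}$. If $\rho^{k+1}\le|x|<\rho^k$, it follows that
$$|Dv(x)-Dv(0)|\le2\theta^k\le4\theta^{k+1}\le4|x|^\alpha.$$
In terms of $u$,
\begin{equation}\label{holder}
|Du(x)-Du(x_0)|\le4\ell R^{-\alpha}|x-x_0|^\alpha
\end{equation}
for $x\in B_R(x_0)$. If $2R<\dist(\Om',\partial\Om)$, we can use the same $\ell$ for all $x_0\in\Om'$. For $x,x_0\in\Om'$ with $|x-x_0|\ge R$, inequality \eqref{holder} follows from $|Du|\le\ell$ in $\Om'$. Taking the infimum of the admissible $\ell$ gives the stated estimate.
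\end{proof}

\begin{remark}
The exponent $\alpha$ is explicit but very small. We make no claim about optimal exponents, or about the $W^{2,2}$ estimates which are also proved in \cite{AR}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{barrier}}\label{app}

Let $\lambda=\min(1,p-1)$, and for $\xi\ne0$ let $\nu=\xi/|\xi|$. Then $A(\xi)=\lambda I+\sigma(\xi)^2$, where
$$\sigma(\xi)=\begin{cases}\sqrt{p-2}\;\nu\otimes\nu&\text{if }p\ge2,\\ \sqrt{2-p}\;(I-\nu\otimes\nu)&\text{if }p<2.\end{cases}$$
We use the Frobenius norm for matrices. Since $\big|\frac{\xi}{|\xi|}-\frac{\xi'}{|\xi'|}\big|\le\frac{2|\xi-\xi'|}{|\xi|}$, there is $c=c(p,n)$ such that
\begin{equation}\label{sigma}
|\sigma(\xi)|\le c,\qquad|\sigma(\xi)-\sigma(\xi')|\le c|\xi-\xi'|\qquad\text{for }|\xi|,|\xi'|\ge\tfrac14.
\end{equation}
We prove the lemma with
$$N=n+\frac{20c^2+1}{4\lambda}.$$

\smallskip
\noindent\textbf{Step 1:} The barrier.
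Let $K=T/r^2$, and define $g$ by $g(0)=0$ and $g'(s)=\delta\exp(NKs)$. Then
\begin{equation}\label{g}
g''=NKg',\qquad\delta\le g'\le\eta\le2\quad\text{on }[0,T].
\end{equation}
Fix $z_0\in\overline B_r$. For a pair $(x,y)$ write
$$t=|x-y|,\qquad z=\frac{x+y}2-z_0,\qquad s=t-K|z|^2,$$
and consider the compact set
$$P=\{(x,y):\ K|z|^2\le t\le T\}.$$
On $P$ we have $0\le s\le T$ and $|z|\le r$. In particular $|x+y|/2\le2r$ and $x,y\in B_1$. We claim that
\begin{equation}\label{claim}
u(x)-u(y)\le\varphi(x,y):=q\cdot(x-y)+Lt-g(s)+\kappa\qquad\text{on }P.
\end{equation}
The lemma follows by taking $z=0$, because $g(t)\ge\delta t$ and $z_0\in\overline B_r$ is arbitrary.

Where $s=0$, the claim holds by the first part of (i). Where $t=T$, it holds by the second part, since $g(s)\le\eta T$. So if \eqref{claim} fails, then $u(x)-u(y)-\varphi(x,y)$ attains its maximum over $P$ at a point where
\begin{equation}\label{inside}
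K|z|^2<t<T.
\end{equation}
This point is interior to $P$, and $\varphi$ is smooth near it because $t>0$. From now on everything is evaluated at this point, and we write $g'=g'(s)$, $g''=g''(s)$ and $e=(x-y)/t$.

\smallskip
\noindent\textbf{Step 2:} The viscosity inequalities.
The vectors $\xi_+=D_x\varphi$ and $\xi_-=-D_y\varphi$ are
$$\xi_\pm=q+(L-g')e\pm Kg'z.$$
By \eqref{g} and (ii), we have $|q+(L-g')e|\ge\frac12$ and $|Kg'z|\le\eta T/r\le\frac14$. Hence
\begin{equation}\label{xi}
\tfrac14\le|\xi_\pm|\le3(1+|q|).
\end{equation}
The shape of $P$ is used in the next estimate. By \eqref{inside} and \eqref{g},
\begin{equation}\label{key}
|\xi_+-\xi_-|^2=4K^2(g')^2|z|^2\le8Kg'\,t.
\end{equation}

The second derivative of $\varphi$ in the direction $(a,b)$ equals
$$\frac{L-g'}t\,|(a-b)^\perp|^2+\frac{Kg'}2|a+b|^2-g''\big(e\cdot(a-b)-Kz\cdot(a+b)\big)^2,$$
where $\perp$ denotes the component orthogonal to $e$. Lemma \ref{sums} with $\tau=Kg'$ gives $(\xi_+,X)\in\overline{\mathcal J}^{2,+}u(x)$ and $(\xi_-,Y)\in\overline{\mathcal J}^{2,-}u(y)$ such that, for all $a,b\in\R^n$,
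\begin{equation}\label{matrix}
\begin{split}
\langle Xa,a\rangle-\langle Yb,b\rangle\le{}&\frac2t|(a-b)^\perp|^2+2Kg'(|a|^2+|b|^2)\\
&-g''\big(e\cdot(a-b)-Kz\cdot(a+b)\big)^2.
\end{split}
\end{equation}
Since $\gamma>-1$, \eqref{xi} and (iii) give
$$|\xi_\pm|^{-\gamma}\norm f_{L^\infty(B_1)}\le4^{1+\gamma}|\xi_\pm|\,\norm f_{L^\infty(B_1)}\le12\,\delta T.$$
Put $\sigma_\pm=\sigma(\xi_\pm)$. Dividing the two viscosity inequalities by $|\xi_\pm|^\gamma$ and subtracting, we obtain
\begin{equation}\label{visc}
\begin{split}
-24\,\delta T&\le\tr(A(\xi_+)X)-\tr(A(\xi_-)Y)\\
&=\lambda\underbrace{\tr(X-Y)}_{(I)}+\underbrace{\tr(\sigma_+^2X)-\tr(\sigma_-^2Y)}_{(II)}.
\end{split}
\end{equation}

\smallskip
\noindent\textbf{Estimate of (I).}
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_n$. Use \eqref{matrix} with $(a,b)=(e,-e)$ and with $(a,b)=(e_i,e_i)$ for $i\ge2$. The first term on the right vanishes in each case. The last term is $-4g''$ for the first pair and is nonpositive for the others. Summing,
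$$(I)\le4nKg'-4g''=-4(N-n)Kg'.$$

\smallskip
\noindent\textbf{Estimate of (II).}
Use \eqref{matrix} with $a$ and $b$ the $i$th columns of $\sigma_+$ and $\sigma_-$, drop the last term, and sum over $i$. By \eqref{sigma}, \eqref{xi} and \eqref{key},
$$(II)\le\frac2t|\sigma_+-\sigma_-|^2+2Kg'\big(|\sigma_+|^2+|\sigma_-|^2\big)\le20c^2Kg'.$$

\smallskip
We insert both estimates into \eqref{visc}. By the choice of $N$, and because $g'\ge\delta$ and $K=T/r^2\ge25T$,
$$-24\,\delta T\le\big(20c^2-4\lambda(N-n)\big)Kg'=-Kg'\le-25\,\delta T.$$
This contradiction proves \eqref{claim}, and with it the lemma. \qed

\end{document}
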